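\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=\textit{\alph*)}}
\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}\newcommand{\cZ}{\mathcal Z}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\ov}{\overline}
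\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\title{The root system and the dual Lie algebra of a quasi-Hamiltonian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every compact, connected, possibly twisted quasi-Hamiltonian manifold for a simply connected compact Lie group we attach an affine root system. Its Weyl group determines the Poisson center of the invariant functions, and its dual Kac--Moody algebra maps to the Langlands dual of the loop algebra. In the untwisted case, it also decides whether loop rotation lifts centrally to the associated Hamiltonian loop group space.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a simply connected compact Lie group. Quasi-Hamiltonian $K$-manifolds were introduced by Alekseev, Malkin, and Meinrenken \cite{AMM} as finite dimensional substitutes for Hamiltonian spaces of the loop group $LK$. Knop \cite{KnQ} classified the multiplicity free ones. His proof rests on an affine root system, which he assembles from the little Weyl groups of spherical varieties.

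For reductive groups, little Weyl groups are useful far beyond the multiplicity free case. Guillemin and Sternberg \cite{GS} asked which functions on a Hamiltonian manifold Poisson commute with all invariants. After work of Lerman and Karshon--Lerman \cite{KL}, Knop \cite{KnW} gave the answer in terms of a little Weyl group. Moreover, every $G$-variety has a dual group which maps to the Langlands dual group of $G$. This was proved by Knop--Schalke \cite{KS}, following Gaitsgory--Nadler \cite{GN} and Sakellaridis--Venkatesh \cite{SV}. For Kac--Moody groups, Pezzini \cite{Pez} has attached spherical roots to certain spherical subgroups.

In this paper we develop such a theory for an \emph{arbitrary} compact connected quasi-Hamiltonian manifold $M$, with no condition on its symplectic reductions. Let $m_+$ be its invariant momentum map and $\fa_M$ the affine span of its momentum polytope. We construct a canonical finite set $\Sigma_M$ of \emph{spherical roots} and prove the following.

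\begin{enumerate}
\item $\Sigma_M$ is the set of simple roots of an affine root system $\Phi_M$ on $\fa_M$. If $W_M$ is its Weyl group, then the Poisson center of $C^\infty(M)^K$ is $m_+^*C^\infty(\fa_M)^{W_M}$ (Theorems \ref{thm:weyl} and \ref{thm:center}).
\item The Kac--Moody algebra dual to $\Phi_M$ maps with central kernel to the Langlands dual of the affine algebra of $K$. The image commutes with a principal $\mathfrak{sl}_2$ of the Levi subalgebra determined by the polytope (Theorem \ref{thm:dual}).
\item In the untwisted case, $W_M$ is finite if and only if a finite cover of the rotation circle acts on the loop group space of $M$ with a Hamiltonian which commutes with all invariants (Theorem \ref{thm:rotation}).
\end{enumerate}

For multiplicity free manifolds the last condition in \emph{c)} is automatic. So we learn exactly which of the manifolds classified in \cite{KnQ} belong to Hamiltonian spaces of the full affine Kac--Moody group. The spinning spheres do, while the doubles do not.

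The results of \cite{KnW} and \cite{KS} are our local input. The difficulty is that two spherical roots need not be visible in the same local model, and their supports may together fill the affine Dynkin diagram. The rank two classification behind \cite{KS} says nothing about such pairs. We avoid a new classification by showing that any pair which could violate the defining relations of the dual algebra must occur in one local model (Lemma \ref{lem:key}).

We stress that this is a structure theory and not a classification. We do not classify quasi-Hamiltonian manifolds beyond the multiplicity free case, and we do not determine which sets $\Sigma_M$ occur.

\medskip
\textbf{Notation:} \emph{a)} We use the conventions of \cite{KnQ}. The group $K$ comes with an automorphism $\tau$ and a scalar product on $\fk$, invariant under $K$ and $\tau$. Twisted conjugacy classes are parametrized by an alcove $\cA$ of an affine root system on a Cartan subalgebra $\fa$ of $\fk^\tau$. Its simple roots $\alpha\in S$ are affine linear functions which are non-negative on $\cA$. For $a\in\cA$, the twisted centralizer $K_a$ of $\exp a$ is connected and has simple roots $S_a:=\{\alpha\in S\mid\alpha(a)=0\}$.

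\emph{b)} The gradient of an affine linear function $\gamma$ is denoted by $\ov\gamma$. If it is non-zero, then $\gamma^\vee:=2\gamma/\|\ov\gamma\|^2$ and $s_\gamma$ is the reflection about $\{\gamma=0\}$.

\emph{c)} $\ZZ S$ is the free abelian group on $S$. An element $\sigma=\sum n_\alpha\alpha$ has the support $|\sigma|:=\{\alpha\mid n_\alpha\ne0\}$ and defines an affine linear function, also called $\sigma$.

\section{Quasi-Hamiltonian manifolds}\label{sec:qh}

Throughout, $(M,\omega,m)$ is a compact connected quasi-Hamiltonian $K\tau$-manifold and $m_+:M\to\cA$ is its invariant momentum map. We recall some facts from \cite{AMM,Mei,KnQ}.

The image $\cP:=m_+(M)$ is a convex polytope, and $m_+:M\to\cP$ is open with connected fibers. Let $\fa_M$ be the affine span of $\cP$, let $\ov\fa_M$ be its space of translations, and let $\cP^0$ be the interior of $\cP$ in $\fa_M$. We put
\[
S^p:=\{\alpha\in S\mid\alpha|_\cP=0\}.
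\]

For $f\in C^\infty(M)^K$ there is a unique vector field $v_f$ with $\omega(v_f,\cdot)=df$ and $m_*v_f=0$. Its flow consists of automorphisms of $M$. This turns $C^\infty(M)^K$ into a Poisson algebra (\cite[Prop.~4.6]{AMM}), whose center we denote by $\cZ(M)$. It contains $\chi\circ m$ for every invariant smooth function $\chi$ on $K\tau$. We use the same notation for Hamiltonian manifolds.

Every $a\in\cP$ has a convex open neighborhood $U\subseteq\cA$ with
\begin{equation}\label{eq:local}
m_+^{-1}(U)=K\times^{K_a}M_a,
\end{equation}
where $M_a$ is a convex Hamiltonian $K_a$-manifold with invariant momentum map $m_+-a$. The symplectic form of $M_a$ differs from the restriction of $\omega$ by a form pulled back along $m$. Hence restriction to $M_a$ respects Hamiltonian vector fields and Poisson brackets of invariant functions.

Finally, let $M^0:=m^{-1}(\exp\cP^0)$. Then $KM^0$ is dense in $M$. The torus $\exp\fa$ acts on $M^0$ through a quotient which acts freely on a dense open subset and has momentum map $m_+$. The character group $\Lambda_M$ of this quotient is a lattice in $\ov\fa_M$. So $\exp\xi$ acts trivially on $M^0$ if and only if $\la\Lambda_M,\xi\ra\subseteq\ZZ$. If $f=F\circ m_+$, then the flow of $v_f$ is given on $M^0$ by
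\begin{equation}\label{eq:flow}
\varphi^f_s(x)=\exp\big(s\nabla F(m_+(x))\big)\,x ,
\end{equation}
where the gradient is taken in $\ov\fa_M$.

\section{The local theory}\label{sec:local}

In this section we state the two results from the finite dimensional theory which we need. Let $L$ be a compact connected group with complexification $G$. Let $N$ be a convex Hamiltonian $L$-manifold with invariant momentum map $\psi$. Assume $0\in\psi(N)$ and let $\fa_N$ be the span of $\psi(N)$.

For $x\in\psi^{-1}(0)$ with isotropy group $H$ and symplectic slice $V$, the \emph{local model} at $x$ is the smooth affine $G$-variety $X=G\times^{H^\CC}V$. A neighborhood of $Lx$ is isomorphic to an open subset of $X$. The highest weights of $\CC[X]$ generate the tangent cone of $\psi(N)$ in $0$ (\cite{Sj}). In particular, they span $\fa_N$, and the little Weyl group $W_X$ of \cite{KnM} acts on $\fa_N$.

\begin{theorem}[Knop {\cite[\S\S3, 4]{KnW}}]\label{thm:knop}
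There is a finite reflection group $W_N$ on $\fa_N$ with the following properties.
\begin{enumerate}
\item $\cZ(N)$ consists of the functions $F\circ\psi$ where $F$ agrees, near each point of $\psi(N)$, with a $W_N$-invariant smooth function on $\fa_N$.
\item $W_N=W_X$ for the local model $X$ at any point of $\psi^{-1}(0)$.
\end{enumerate}
\end{theorem}

Part \emph{a)} is the first corollary of the main theorem of \cite{KnW}. Part \emph{b)} is the way the group is constructed there.

The simple reflections of $W_X$ are the reflections $s_\sigma$, where $\sigma$ runs through the set $\Sigma(X)\subseteq\fa_N$ of spherical roots. As in \cite{SV,KS}, we scale them to be primitive in the root lattice of $G$. They are sums of simple roots, and they are rational combinations of highest weights of $\CC[X]$. By \cite[Table~1]{KS}, each $\sigma$ is either a positive root, or it is a sum $\gamma_1+\gamma_2$ of two orthogonal positive roots as follows:
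\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
|\sigma|&\gamma_1&\gamma_2\\\hline
\mathsf A_1\times\mathsf A_1&\alpha&\alpha'\\
\mathsf D_n,\ n\ge3&\alpha_1+\dots+\alpha_{n-2}+\alpha_{n-1}&\alpha_1+\dots+\alpha_{n-2}+\alpha_n\\
\mathsf B_3&\alpha_1+\alpha_2+2\alpha_3&\alpha_2+\alpha_3
\end{array}
\end{equation}
Accordingly, put $\sigma^\wedge:=\{\sigma\}$ or $\sigma^\wedge:=\{\gamma_1,\gamma_2\}$. This set depends on $\sigma$ only. Let $S^p(X)$ be the set of simple roots orthogonal to $\fa_N$. Since $X$ is affine, this agrees with the set so denoted in \cite{KS}.

\begin{theorem}[Knop--Schalke \cite{KS}]\label{thm:ks}
With this notation:
\begin{enumerate}
\item For $\sigma\in\Sigma(X)$ and $\gamma\in\sigma^\wedge$, the linear forms $\gamma^\vee$ and $\sigma^\vee$ agree on $\fa_N$.
\item If $\sigma\ne\sigma'$ are in $\Sigma(X)$, $\gamma\in\sigma^\wedge$, and $\gamma'\in\sigma'^\wedge$, then $\gamma^\vee-\gamma'^\vee$ is neither zero nor a coroot of $G$.
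\item Let $\fs$ be a principal $\mathfrak{sl}_2$ in standard position in the Levi subalgebra of $\operatorname{Lie}G^\vee$ belonging to $S^p(X)$. For each $\sigma\in\Sigma(X)$ there is an $\mathfrak{sl}_2$-triple $(e_\sigma,h_\sigma,f_\sigma)$ commuting with $\fs$ such that $h_\sigma$ is the cocharacter $\sigma$, while $e_\sigma$ and $f_\sigma$ lie in the sum of the root spaces for $\gamma^\vee$ and $-\gamma^\vee$, respectively, with $\gamma\in\sigma^\wedge$.
\end{enumerate}
\end{theorem}

Part \emph{b)} says that the associated roots form a basis of an additively closed subsystem. Part \emph{c)} is the rank one part of the homomorphism $G_X^\vee\times\mathrm{SL}(2)\to G^\vee$. Standard position means that the semisimple element of $\fs$ lies in the given Cartan subalgebra and is dominant for the Levi subalgebra. All such $\fs$ are conjugate under the maximal torus, so \emph{c)} holds for each of them.

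\section{Spherical roots}\label{sec:roots}

We return to $M$. The local Weyl groups will be recovered from $\cZ(M)$, which makes them independent of all choices.

\begin{lemma}\label{lem:restrict}
Let $a$, $U$, and $M_a$ be as in \eqref{eq:local}. Restriction maps $\cZ(M)$ into $\cZ(M_a)$. Conversely, for $g\in\cZ(M_a)$ and $b\in U\cap\cP$ there is $f\in\cZ(M)$ which agrees with $g$ over a neighborhood of $b$.
\end{lemma}

\begin{proof}
Choose an invariant smooth function $\chi$ on $K\tau$ which is supported over $U$ and equals $1$ over a neighborhood of $b$. For $h\in C^\infty(M_a)^{K_a}$, the product $(\chi\circ m)h$ extends to an invariant function on $M$. Hence $f\in\cZ(M)$ commutes with $h$ over a neighborhood of $b$. As $b$ is arbitrary, this proves the first assertion. For the second, take $f=(\chi\circ m)g$.
\end{proof}

By Theorem \ref{thm:knop}, every $f\in\cZ(M)$ has the form $F\circ m_+$ with $F$ smooth on $\cP$. Since $\cP^0$ is dense in $\cP$, the function $F$ has a well defined Taylor series in each point of $\cP$.

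\begin{definition}
For $a\in\cP$, let $W(a)$ be the group of isometries of $\fa_M$ which fix $a$ and the Taylor series in $a$ of all $F$ with $F\circ m_+\in\cZ(M)$.
\end{definition}

We let $W_{M_a}$ act on $\fa_M$, with $a$ as origin.

\begin{lemma}\label{lem:W}
$W(a)=W_{M_a}$. For $b\in U\cap\cP$, the group $W(b)$ is the isotropy group of $b$ in $W(a)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:restrict} and Theorem \ref{thm:knop}, the isotropy group $(W_{M_a})_b$ lies in $W(b)$. By the same two results, an element of $W(b)$ fixes the Taylor series in $b$ of every $W_{M_a}$-invariant polynomial. So it fixes these polynomials and therefore belongs to $W_{M_a}$. Thus $W(b)=(W_{M_a})_b$. The case $b=a$ is the first assertion.
\end{proof}

Let $X$ be a local model of $M_a$ over $a$ and put $\Sigma(a):=\Sigma(X)\subseteq\NN S_a$. Note that $S^p(X)=S^p$. The elements of $\Sigma(a)$ are non-negative on $\cP$. Hence they correspond to the simple reflections of $W(a)$ for the unique chamber containing $\cP$. Such a reflection determines the line $\RR\ov\sigma$. It therefore determines the primitive element $\sigma\in\NN S_a$, because the gradients of $S_a$ are linearly independent. So $\Sigma(a)$ depends only on $M$ and $a$.

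\begin{definition}
The set of \emph{spherical roots of $M$} is $\Sigma_M:=\bigcup_{a\in\cP}\Sigma(a)\subseteq\NN S$. For $\sigma\in\Sigma_M$ let $\cP_\sigma$ be the non-empty face $\{a\in\cP\mid\sigma(a)=0\}$.
\end{definition}

Since all simple roots are non-negative on $\cP$, we have
\begin{equation}\label{eq:support}
a\in\cP_\sigma\iff|\sigma|\subseteq S_a\qquad\text{for }a\in\cP.
\end{equation}
The next argument is modeled on the treatment of local reflection groups in \cite{KnQ}.

\begin{lemma}\label{lem:sigma}
The set $\Sigma_M$ is finite, and $\Sigma(a)=\{\sigma\in\Sigma_M\mid\sigma(a)=0\}$ for all $a\in\cP$.
\end{lemma}

\begin{proof}
Let $b\in\cP$ be close to $a$. The simple reflections of $W(b)=W(a)_b$ are those simple reflections of $W(a)$ which fix $b$. With \eqref{eq:support} this gives
\[
\Sigma(b)=\{\sigma\in\Sigma(a)\mid\sigma(b)=0\}.
\]
As $\cP$ is compact, $\Sigma_M$ is finite. The equation also shows that, for fixed $\sigma\in\Sigma_M$, the condition $\sigma\in\Sigma(b)$ is locally constant for $b\in\cP_\sigma$. It holds somewhere and $\cP_\sigma$ is convex. So it holds on all of $\cP_\sigma$.
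\end{proof}

Theorem \ref{thm:ks}\,\emph{a)}, applied in a point of $\cP_\sigma$, yields an equality of affine linear functions:
\begin{equation}\label{eq:coroot}
\gamma^\vee|_{\fa_M}=\sigma^\vee|_{\fa_M}\quad\text{for all }\sigma\in\Sigma_M,\ \gamma\in\sigma^\wedge.
\end{equation}
Moreover, $\ov\sigma\in\QQ\Lambda_M\subseteq\ov\fa_M$. In particular, the numbers
\[
c_{\sigma\sigma'}:=\la\ov\sigma,\ov{\sigma}'^\vee\ra,\qquad\sigma,\sigma'\in\Sigma_M,
\]
are integers.

\section{The dual Lie algebra}\label{sec:dual}

Let $\fg^\vee$ be the derived Kac--Moody algebra with Chevalley generators $e_\alpha,h_\alpha,f_\alpha$, $\alpha\in S$, where
\[
[h_\alpha,e_\beta]=\la\ov\alpha,\ov\beta^\vee\ra\,e_\beta .
\]
This is the Langlands dual of the affine algebra of $(K,\tau)$. It is graded by the free abelian group on the symbols $\alpha^\vee$, with $e_\alpha$ in degree $\alpha^\vee$. The non-zero degrees which occur are its roots, and each root is positive or negative. Every $x\in\fa$ defines a derivation $D_x$, which acts in degree $\sum n_\alpha\alpha^\vee$ by the scalar $\sum n_\alpha\alpha^\vee(x)$.

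For $a\in\cA$, the generators indexed by $S_a$ generate the semisimple part $\fg_a^\vee$ of the Lie algebra dual to $K_a$. As a $\fg_a^\vee$-module, $\fg^\vee$ is a sum of finite dimensional modules. We fix a principal $\mathfrak{sl}_2$-subalgebra $\fs$, in standard position, of the subalgebra with generators indexed by $S^p$.

\begin{lemma}\label{lem:key}
Let $\sigma\ne\sigma'$ be in $\Sigma_M$, let $\gamma\in\sigma^\wedge$, and let $\gamma'\in\sigma'^\wedge$. Then $\gamma^\vee-\gamma'^\vee$ is neither zero nor a root of $\fg^\vee$.
\end{lemma}

\begin{proof}
Suppose otherwise. By symmetry we may assume that all coefficients of $\gamma^\vee-\gamma'^\vee$ are non-negative. Then
\[
|\gamma'|\subseteq|\gamma|\subseteq|\sigma|.
\]
Choose $a\in\cP_\sigma$. By \eqref{eq:support} we have $\gamma'(a)=0$, and then \eqref{eq:coroot} gives $\sigma'(a)=0$. By Lemma \ref{lem:sigma}, both $\sigma$ and $\sigma'$ are spherical roots of the local model over $a$. Furthermore, $\gamma^\vee-\gamma'^\vee$ is supported in $S_a$, so it is zero or a root of $\fg_a^\vee$. This contradicts Theorem \ref{thm:ks}\,\emph{b)}.
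\end{proof}

For each $\sigma\in\Sigma_M$ choose $a\in\cP_\sigma$ and a triple $(e_\sigma,h_\sigma,f_\sigma)$ in $\fg_a^\vee$ as in Theorem \ref{thm:ks}\,\emph{c)}. If $\sigma=\sum n_\alpha\alpha$, then $h_\sigma=\sum n_\alpha h_\alpha$.

\begin{theorem}\label{thm:dual}
The matrix $(c_{\sigma\sigma'})$ is a symmetrizable generalized Cartan matrix. Let $\fg_M^\vee$ be its derived Kac--Moody algebra, with Chevalley generators $E_\sigma,H_\sigma,F_\sigma$ satisfying $[H_\sigma,E_{\sigma'}]=c_{\sigma\sigma'}E_{\sigma'}$. Then there is a homomorphism
\[
\eta:\fg_M^\vee\to\fg^\vee,\qquad(E_\sigma,H_\sigma,F_\sigma)\mapsto(e_\sigma,h_\sigma,f_\sigma),
\]
and it has the following properties.
\begin{enumerate}
\item For $x\in\fa_M$, let $D_x^M$ be the derivation which multiplies $E_\sigma$ and $F_\sigma$ by $\sigma^\vee(x)$ and $-\sigma^\vee(x)$, respectively. Then $\eta D_x^M=D_x\eta$.
\item The image of $\eta$ commutes with $\fs$.
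\item The kernel of $\eta$ is central. It consists of the elements $\sum t_\sigma H_\sigma$ with $\sum t_\sigma\sigma=0$ in $\CC\otimes\ZZ S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma,\sigma'\in\Sigma_M$ and $\gamma'\in\sigma'^\wedge$. The element $h_\sigma$ acts in degree $\gamma'^\vee$ by $\la\ov\sigma,\ov\gamma'^\vee\ra$. This equals $c_{\sigma\sigma'}$ by \eqref{eq:coroot}, since $\ov\sigma\in\ov\fa_M$. Hence
\[
[h_\sigma,e_{\sigma'}]=c_{\sigma\sigma'}e_{\sigma'},\qquad[h_\sigma,f_{\sigma'}]=-c_{\sigma\sigma'}f_{\sigma'}.
\]
Now let $\sigma\ne\sigma'$. The components of $[e_\sigma,f_{\sigma'}]$ have degrees $\gamma^\vee-\gamma'^\vee$, so $[e_\sigma,f_{\sigma'}]=0$ by Lemma \ref{lem:key}. Thus $f_{\sigma'}$ is a highest weight vector of weight $-c_{\sigma\sigma'}$ for the triple of $\sigma$. This triple acts locally finitely, since it lies in some $\fg_a^\vee$. We conclude that
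\[
c_{\sigma\sigma'}\le0\quad\text{and}\quad(\operatorname{ad}f_\sigma)^{1-c_{\sigma\sigma'}}f_{\sigma'}=0.
\]
In the same way one gets the Serre relations for the $e_\sigma$. So $(c_{\sigma\sigma'})$ is a generalized Cartan matrix, and it is symmetrized by the Gram matrix of the $\ov\sigma$. By the Gabber--Kac theorem (\cite[Thm.~9.11]{Kac}), we have checked all defining relations of $\fg_M^\vee$. Hence $\eta$ exists.

Assertions \emph{a)} and \emph{b)} can be checked on generators. They follow from \eqref{eq:coroot} and from the choice of the triples.

For \emph{c)}, choose $x\in\cP^0$. Then $\sigma^\vee(x)>0$ for all $\sigma$. So the positive, zero, and negative eigenspaces of $D_x^M$ give the triangular decomposition of $\fg_M^\vee$. By \emph{a)}, the kernel of $\eta$ is spanned by eigenvectors. Suppose that $y\ne0$ is such an eigenvector whose eigenvalue is positive and as small as possible. For each $\sigma$, the element $[F_\sigma,y]$ lies in the kernel and has a smaller eigenvalue. It lies either in $\fn^+$ or in $\CC H_\sigma$. In the first case it vanishes by minimality, and in the second because $h_\sigma\ne0$. Now \cite[Lemma~1.5]{Kac} gives $y=0$, a contradiction. Negative eigenvalues are excluded likewise. So the kernel is an ideal contained in the span of the $H_\sigma$, and it is therefore central. Its description follows from the linear independence of the $h_\alpha$.
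\end{proof}

\section{The Weyl group and the Poisson center}\label{sec:center}

Let $W_M$ be the group of isometries of $\fa_M$ generated by the $s_\sigma$, $\sigma\in\Sigma_M$. Let $\Phi_M$ be the set of $W_M$-translates of the functions $\sigma|_{\fa_M}$. As in \cite{KnQ}, an affine root system is reduced, it may have finite components, and it need not span.

\begin{theorem}\label{thm:weyl}
$\Phi_M$ is an affine root system on $\fa_M$ with simple roots $\Sigma_M$ and Weyl group $W_M$. The polytope $\cP$ lies in its fundamental alcove. The isotropy group of $a\in\cP$ in $W_M$ is $W(a)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:dual}, the angle between two different vectors $\ov\sigma$ is $\pi-\pi/\ell$ with $\ell\in\{2,3,4,6,\infty\}$. All $\sigma$ are positive on $\cP^0$. By the classical theorem on Coxeter polyhedra (\cite{Vin}), $W_M$ is a discrete reflection group with alcove $\{\sigma\ge0\text{ for all }\sigma\}$ and simple reflections $s_\sigma$. The isotropy group of a point of this alcove is generated by the simple reflections fixing it. For $a\in\cP$ it is therefore $W(a)$, by Lemma \ref{lem:sigma}.

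The group $\sum\ZZ\ov\sigma$ is stable under $W_M$ and pairs integrally with all $\ov\sigma^\vee$. This gives the integrality axiom. The gradients of $\Phi_M$ lie in this discrete group and have bounded length, so there are finitely many of them. Finally, conjugate simple reflections are joined by a chain of edges with $\ell=3$, so their roots have equal length. Hence $\Phi_M$ is reduced.
\end{proof}

\begin{remark}
For multiplicity free $M$, the local models are spherical and $W_M$ is the Weyl group of the root system of \cite{KnQ}. The roots themselves may be scaled differently.
\end{remark}

\begin{theorem}\label{thm:center}
The Poisson center of $C^\infty(M)^K$ is
\[
\cZ(M)=\{F\circ m_+\mid F\in C^\infty(\fa_M)^{W_M}\}.
\]
\end{theorem}

\begin{proof}
Let $F$ be smooth and $W_M$-invariant. By Theorem \ref{thm:knop} and Lemma \ref{lem:W}, the function $F\circ m_+$ is smooth and central on each $M_a$. So it is smooth and central on $M$.

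Conversely, let $F_0\circ m_+\in\cZ(M)$. For each $a\in\cP$ there are an open ball $B_a\subseteq\fa_M$ around $a$ and a $W(a)$-invariant smooth function $F_a$ on $B_a$ which agrees with $F_0$ on $B_a\cap\cP$. By Theorem \ref{thm:weyl} we can take $B_a$ so small that $wB_a\cap B_a=\varnothing$ for $w\in W_M\setminus W(a)$ and that $(W_MB_a)\cap\cP=B_a\cap\cP$. Then $F_a$ extends to a $W_M$-invariant function on $W_MB_a$ which agrees with $F_0$ on $(W_MB_a)\cap\cP$.

The sets $W_MB_a$ and the complement of $W_M\cP$ form an invariant open cover of $\fa_M$. Since $W_M$ acts properly, there is an invariant partition of unity subordinate to it. Gluing the $F_a$ and the zero function yields the required $F$.
\end{proof}

The following generalizes the additional circle action found in \cite{KnQ} for one series of $\mathrm{SU}(n)$-manifolds.

\begin{corollary}
A torus of dimension $\dim\cP-\dim\sum_\sigma\RR\ov\sigma$ acts effectively on $M$ by automorphisms. Its Hamiltonians are the $W_M$-invariant affine linear functions of $m_+$.
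\end{corollary}

\begin{proof}
These functions are central, so their flows commute. Their gradients form the orthogonal complement of the $\ov\sigma$ in $\ov\fa_M$. This subspace is rational for the lattice dual to $\Lambda_M$. Now apply \eqref{eq:flow} and the density of $KM^0$.
\end{proof}

\section{Finite and infinite root systems}\label{sec:finite}

The components of $\Sigma_M$ are of finite or of affine type. The Weyl group of an ordinary compact Hamiltonian manifold is finite, so affine components are specific to loop groups. We first show that they are forced by a simple property of the action.

\begin{proposition}
Assume that $W_M$ is finite. Then $m$ maps some $K$-orbit bijectively onto a twisted conjugacy class. In particular, $W_M$ is infinite if $\exp\fa$ has no fixed point in $M$.
\end{proposition}

\begin{proof}
Let $c\in\fa_M$ be a fixed point of $W_M$ and let $a\in\cP$ have maximal distance from $c$. The function $\ell=\la a-c,\cdot\ra$ on $\fa_M$ is $W(a)$-invariant, and it attains its maximum on $\cP$ only in $a$. The second property is open. After perturbing and rescaling $\ell$, we may therefore assume in addition that its gradient is integral on $\Lambda_M$.

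By Theorem \ref{thm:knop}, the function $\ell\circ m_+$ is smooth on $M_a$. By \eqref{eq:flow}, it generates a circle action. The set $Z$ where it is maximal is thus a symplectic submanifold. But $Z$ is also the zero fiber of the momentum map of $K_a$. So the connected group $K_a$ acts trivially on $Z$. Any $x\in Z$ has $m(x)=\exp a$ and isotropy group $K_a$, which contains $\exp\fa$.
\end{proof}

Let $S_1,\dots,S_r$ be the connected components of $S$. The combination $k_i:=\sum_{\alpha\in S_i}n^\vee_\alpha\alpha^\vee$, formed with the dual labels, is a constant. It is proportional to the scalar product on the corresponding factor of $K$, and we call it the \emph{level} of $S_i$. It was observed in \cite{KnQ} that the double of $\mathrm{SU}(2)$ exists only for equal levels. The next result shows that an affine component can couple two factors only in this way.

\begin{proposition}
Let $\Sigma_0\subseteq\Sigma_M$ be a component of affine type. Then one of the following holds.
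\begin{enumerate}
\item The union of the supports of $\Sigma_0$ is a single component $S_i$.
\item There is an isomorphism of Dynkin diagrams $S_i\to S_j:\alpha\mapsto\alpha'$ with $i\ne j$ and $\Sigma_0=\{\alpha+\alpha'\mid\alpha\in S_i\}$. In this case $k_i=k_j$.
\end{enumerate}
In both cases, $\cP$ meets the wall of every $\alpha\in S_i$.
\end{proposition}

\begin{proof}
Assume first that each $\sigma\in\Sigma_0$ is supported in one component. As $\Sigma_0$ is connected, this is the same component $S_i$ for all $\sigma$. There is a relation $\sum n_\sigma\ov\sigma=0$ with all $n_\sigma>0$. The gradients of a proper subset of $S_i$ are linearly independent. Hence the supports cover $S_i$.

Otherwise, \eqref{eq:table} shows that $\Sigma_0$ contains an element $\sigma=\alpha+\alpha'$ with $\alpha\in S_i$, $\alpha'\in S_j$, and $i\ne j$. If $\sigma'$ is adjacent to $\sigma$, then \eqref{eq:coroot} gives
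\[
\la\ov\sigma',\ov\alpha^\vee\ra=\la\ov\sigma',\ov\alpha'^\vee\ra=c_{\sigma'\sigma}\ne0.
\]
So $|\sigma'|$ meets both $S_i$ and $S_j$, and $\sigma'$ has the same form as $\sigma$. By connectedness, all elements of $\Sigma_0$ have this form. By \eqref{eq:coroot} again, the two maps $\Sigma_0\to S_i$ and $\Sigma_0\to S_j$ preserve Cartan integers. Hence they are injective, and they are bijective because $\Sigma_0$ is of affine type. Since $\alpha^\vee=\alpha'^\vee$ on $\fa_M$ for all $\alpha\in S_i$, we get $k_i=k_j$.

The last assertion follows from \eqref{eq:support}.
\end{proof}

\section{Loop rotation}\label{sec:rotation}

In this section $\tau=\mathrm{id}$ and loops are smooth maps on $\RR/\ZZ$. The group $LK$ acts on $L\fk$ by $g\cdot A=gAg^{-1}-g'g^{-1}$. For $A\in L\fk$, let $p_A:\RR\to K$ solve $p_A^{-1}p_A'=A$ with $p_A(0)=1$. The Hamiltonian $LK$-space attached to $M$ in \cite[\S8]{AMM} is
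\[
\cM=\{(x,A)\in M\times L\fk\mid m(x)=p_A(1)\},\qquad g\cdot(x,A)=(g(0)x,\,g\cdot A).
\]
Its momentum map is $A$. Its $2$-form is the sum of the pull-backs of $\omega$ and of a form on $L\fk$.

To extend the action to the affine Kac--Moody group, one needs one more component $E$ of the momentum map, belonging to the rotation of loops. Equivariance for the coadjoint action (\cite[\S4.9]{PS}) means that $E-\frac12\|A\|^2$ is $LK$-invariant, where $\|\cdot\|$ is the $L^2$-norm. This leads to the following notion.

\begin{definition}
An \emph{energy function} on $\cM$ is a function
\[
E(x,A)=\tfrac12\|A\|^2-f(x),\qquad f\in C^\infty(M)^K,
\]
whose Hamiltonian flow is the identity at some time $d\in\ZZ_{>0}$. It is \emph{central} if $f\in\cZ(M)$, i.e., if $E$ Poisson commutes with all invariant functions.
\end{definition}

The function $\frac12\|A\|^2$ is the classical Sugawara Hamiltonian. We first relate its flow to the twist automorphism $Q(x):=m(x)x$ of \cite{AMM}.

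\begin{lemma}\label{lem:twist}
The flow of $\frac12\|A\|^2-f$ covers the rotation of $L\fk$. It is the identity at time $d\in\ZZ$ if and only if $\varphi^f_d=Q^d$.
\end{lemma}

\begin{proof}
The Hamiltonian vector field of $\frac12\|A\|^2$ in $y=(x,A)$ is the fundamental vector field of $A\in L\fk$. Put $g_s(t):=p_A(t-s)^{-1}p_A(t)$. This is a loop, since $p_A(t+1)=m(x)p_A(t)$. One computes
\[
(g_s\cdot A)(t)=A(t-s)=(\partial_sg_s)g_s^{-1}(t).
\]
Hence $s\mapsto g_sy$ is the integral curve through $y$. For $d\in\ZZ$ we have $g_d(0)=m(x)^d$, so $g_dy=(Q^dx,A)$. The flow of $f$ on $\cM$ is $(x,A)\mapsto(\varphi^f_sx,A)$. The two flows commute, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:rotation}
The space $\cM$ has a central energy function if and only if $W_M$ is finite. Up to additive constants, the central energy functions are
\[
E=\tfrac12\|A\|^2-\tfrac12\|m_+-c\|^2,
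\]
where $c\in\fa_M$ is a fixed point of $W_M$ with $\la\Lambda_M,c\ra\subseteq\QQ$. The flow of $E$ is the identity at time $d\in\ZZ$ if and only if $d\la\Lambda_M,c\ra\subseteq\ZZ$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:center}, a central function is of the form $f=F\circ m_+$ with $F\in C^\infty(\fa_M)^{W_M}$. Both $\varphi_d^f$ and $Q^d$ are equivariant, so they are equal if they agree on $M^0$. For $x\in M^0$ with $m_+(x)=a$ we have $Q^dx=\exp(da)x$. By \eqref{eq:flow}, the two maps are therefore equal if and only if
\begin{equation}\label{eq:period}
d\,\la\chi,a-\nabla F(a)\ra\in\ZZ\quad\text{for all }\chi\in\Lambda_M\text{ and }a\in\cP^0.
\end{equation}
For necessity we have used that the points with trivial isotropy in the quotient torus are dense in $M^0$, together with continuity in $a$.

Assume \eqref{eq:period}. Then the left hand side does not depend on $a$. The map $\fa_M\to\operatorname{Hom}(\Lambda_M,\RR)$ given by the scalar product is an affine isomorphism. So there is $c\in\fa_M$ with $\la\chi,a-\nabla F(a)\ra=\la\chi,c\ra$ for all $\chi$ and $a$. This means that $\nabla F(a)=a-c$. Thus $F=\frac12\|\cdot-c\|^2$ on $\cP$, up to a constant, and $d\la\Lambda_M,c\ra\subseteq\ZZ$. In a point $a\in\cP_\sigma$, the gradient of the $s_\sigma$-invariant function $F$ is orthogonal to $\ov\sigma$. Hence $\sigma(c)=\sigma(a)=0$. So the discrete group $W_M$ fixes $c$ and is finite.

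Conversely, if $c$ is as in the theorem, then $F=\frac12\|\cdot-c\|^2$ is $W_M$-invariant, and \eqref{eq:period} reads $d\la\Lambda_M,c\ra\subseteq\ZZ$.

It remains to show that such a point $c$ exists when $W_M$ is finite. The fixed points are the solutions in $\fa_M\cong\operatorname{Hom}(\Lambda_M,\RR)$ of the system
\[
\la\ov\sigma,c\ra=-\sigma(0),\qquad\sigma\in\Sigma_M.
\]
It has a solution, since $W_M$ is finite. It is defined over $\QQ$, since $\ov\sigma\in\QQ\Lambda_M$ and $\sigma(0)\in\ZZ$. So it has a rational solution.
\end{proof}

\begin{corollary}
Let $M$ be multiplicity free. Then $\cM$ has an energy function if and only if $W_M$ is finite.
\end{corollary}

\begin{proof}
Every invariant function factors through $m_+$. Hence it is annihilated by all $v_f$ and is central.
\end{proof}

\section{Examples}\label{sec:examples}

In all examples $\tau=\mathrm{id}$. The local models in the multiplicity free cases are taken from \cite{KnQ}.

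\subsection*{Spinning spheres and quaternionic Grassmannians}
Consider the $\mathrm{SU}(n)$-manifold $S^{2n}$ and the $\mathrm{Sp}(2n)$-manifolds $\mathrm{Gr}_k(\mathbb H^{n+1})$. Their local models at the two vertices of $\cP$ are defining representations of special linear or symplectic groups. These have no spherical roots, so $\Sigma_M=\varnothing$. Hence $m_+$ is smooth, and $\frac12\|A\|^2-\frac12\|m_+\|^2$ is an energy function of period $1$. Thus the loop group spaces of these manifolds are Hamiltonian for the affine Kac--Moody group.

\subsection*{Doubles}
For the double of a group, each local model is a reductive group with its two-sided action. So $\Sigma_M$ consists of roots $\alpha+\alpha'$, one for each simple affine root of that group. Up to a diagram automorphism and a scaling of the generators, $\eta$ is the diagonal embedding. There is no energy function.

\subsection*{Surjective momentum maps}
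Let $K=\mathrm{SU}(n)$ with $n\ge3$. Let $M$ be the multiplicity free manifold with $\cP=\cA$ and trivial principal isotropy group. Its simple roots were computed in \cite{KnQ}:
\[
\Sigma_M=\{\alpha_i+\alpha_{i+1}\mid i\in\ZZ/n\ZZ\}.
\]
So $\eta$ maps the generators $E_\sigma$ to the root vectors of degree $2$ in the principal grading. For odd $n$, it embeds the algebra of type $\mathsf A_{n-1}^{(1)}$ properly into itself. For even $n$, the algebra $\fg_M^\vee$ is a product of two algebras of type $\mathsf A_{n/2-1}^{(1)}$, and $\eta$ identifies their centers. Hence the kernel in Theorem \ref{thm:dual} can be non-zero. In neither case is there an energy function.

\subsection*{Flat connections}
Let $M=K^{2g}$ with $g\ge2$ and $m=\prod_i[u_i,v_i]$. Then $\cM$ is the moduli space of flat connections on a surface of genus $g$ with one boundary circle. Choose $u_1,v_1$ generating a dense subgroup of $K$. Every element of $K$ is a commutator (\cite{Go}), so every fiber of $m$ contains a point whose isotropy group is the finite center $Z$ of $K$. The local model at such a point over $a$ maps onto $K_a^\CC/Z$. Its little Weyl group is therefore the whole Weyl group of $K_a$ (\cite{KnM}). Hence $\Sigma_M=S$, and $\eta$ is an isomorphism. As expected, the Poisson center consists of the class functions of the boundary holonomy. There is no central energy function.

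\end{document}
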